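\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\fb{{\mathfrak b}}
\def\db{{\bar\partial}}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title[Stable leaves and Poisson degeneracy loci]{Stable leaves of solvable groups and degeneracy loci of Poisson structures with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Borel's fixed point theorem for the leaves of a singular foliation on an arbitrary complex projective variety. We deduce Bondal's conjecture, in all dimensions, for Poisson structures with finitely many orbits of leaves under a linear algebraic group, and for those preserved by a reductive action of complexity at most two. The general conjecture is not settled here.
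\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$, and let $\pi\in H^0(X,\Lambda^2T_X)$ be a Poisson structure. The local Hamiltonian flows partition $X$ into \emph{symplectic leaves}, which need not be algebraic. For $0\le 2k<n$ the leaves of dimension at most $2k$ make up the \emph{degeneracy locus}
$$
D_{2k}:=\{x\in X,\ \pi^{k+1}(x)=0\}.
$$
Bondal~\cite{Bon} conjectured that
\begin{equation}\label{equ:bondal}
\dim D_{2k}\ge 2k+1
\end{equation}
whenever $X$ is Fano. Following Beauville~\cite{Bea}, one may ask more generally whether (\ref{equ:bondal}) holds on every $X$ as soon as $D_{2k}$ is non-empty.

On a Fano manifold, (\ref{equ:bondal}) is known when $2k+2$ is the generic rank of $\pi$, by Polishchuk~\cite{Pol} and Beauville~\cite{Bea}. It is known for $2k=n-4$ by Gualtieri and Pym~\cite{GP}, and for $2k=n-5$ by Druel, Pereira, Pym and Touzet~\cite{DPPT}. Bondal's conjecture therefore holds for $n\le5$. In any dimension, Aza~\cite{Aza} obtains the bound for at least one of two consecutive distinct loci, and \cite{DPPT} bounds from below the boundary of an algebraic leaf.

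We do not prove the conjecture in general. We prove it, together with Beauville's extension, when $\pi$ has sufficiently many symmetries. The method is to find leaves that are stable under a Borel subgroup. These have to be found inside degeneracy loci, on whose singularities one has no control. After some preparation in Section 1, we therefore establish in Section 2 a result which is insensitive to singularities.

\begin{thmA}
Let $X$ be an irreducible complex projective variety acted on by a connected linear algebraic group $G$. Let $U$ be a non-empty open subset of the smooth locus of $X$, and let $F\subset T_U$ be a subbundle of rank $m$. Assume that $\dim(X\setminus U)<m$.
\begin{enumerate}
\item[(i)] For every $v\in\operatorname{Lie}G$ there is a point $x\in U$ with $v(x)\in F_x$.
\item[(ii)] Assume moreover that $F$ is integrable, and that $G$ is solvable and preserves $U$ and $F$. Then $U$ contains a non-empty smooth irreducible closed subvariety $U'$ which is a union of leaves, each of them $G$-stable and Zariski dense in $U'$.
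\end{enumerate}
\end{thmA}

The bound on $X\setminus U$ is optimal: take $U=\PP^m\times\mathbb A^1\subset\PP^m\times\PP^1$, foliated by the fibres over $\mathbb A^1$, and let $G$ act by translations on the second factor. For $m=0$ and $U=X$, assertion (ii) is Borel's fixed point theorem. When $X$ is smooth, (i) follows from the principal ideal theorem of Eisenbud and Evans~\cite{EE}, applied at a zero of $v$. Our proof in the singular case is global, and adapts the transgression used by Bott~\cite{Bot} and by Carrell and Lieberman~\cite{CL}.

Recall that the \emph{complexity} of an action of a connected reductive group is the minimal codimension of an orbit of a Borel subgroup. Section 3 is devoted to the following application.

\begin{thmB}
Let $(X,\pi)$ be a connected projective Poisson manifold and let $0\le 2k<\dim X$. Let $G$ be a connected linear algebraic group which acts on $X$ and preserves $\pi$ up to scalars, and let $B\subset G$ be a Borel subgroup. Assume one of the following:
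\begin{enumerate}
\item[(a)] every $B$-stable symplectic leaf of dimension $>2k$ has codimension at most one in its Zariski closure;
\item[(b)] $G$ has at most countably many orbits on the set of symplectic leaves;
\item[(c)] $G$ is reductive and acts with complexity at most $k+2$.
\end{enumerate}
Then either $\dim D_{2k}\ge 2k+1$, or there exist $r>k$ and a holomorphic $2r$-form $\alpha$ on $X$ such that $\alpha(\pi^r)=1$. In particular (\ref{equ:bondal}) holds if $D_{2k}\ne\emptyset$, and it holds if $X$ is Fano.
\end{thmB}

Thus Bondal's conjecture holds in full under (b), and under (c) in complexity at most two. Neither hypothesis forces the leaves to be algebraic, as a general invariant Poisson structure on an odd-dimensional toric manifold shows. The standard Poisson structures on flag varieties satisfy (b) with $G$ a torus~\cite{GY}.

\section{Preliminaries}

Varieties, subbundles and group actions are algebraic and defined over $\C$. The empty set has dimension $-1$. Leaves are connected immersed complex submanifolds. We write $\iota_P$ for contraction with a holomorphic multivector field $P$. This operator commutes with $\db$ up to sign, and anticommutes with it when $P$ is a vector field.

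\subsection{Actions of linear groups}
We shall use three classical results.

\begin{thm}[Sumihiro~\cite{Su}]\label{thm:sum}
A normal projective variety acted on by a connected linear algebraic group embeds equivariantly in the projective space of a linear representation.
\end{thm}

\begin{thm}[Vinberg~\cite{Vi}, see also~\cite{Kn}]\label{thm:vin}
Let a connected reductive group act with complexity $c$ on an irreducible variety $X$, and let $B$ be a Borel subgroup. Then every $B$-stable irreducible subvariety $Y\subset X$ contains a $B$-orbit of codimension at most $c$ in $Y$.
\end{thm}

\begin{lem}\label{lem:unique}
Let $G$ be a connected linear algebraic group with Borel subgroup $B$. If $G$ acts transitively on a set, then $B$ has at most one fixed point in it.
\end{lem}
\begin{proof}
Suppose that $s$ and $gs$ are fixed by $B$, and let $P$ be the stabilizer of $s$. Every subgroup containing $B$ is a closed parabolic subgroup (\cite[\S29.3]{Hum}, applied to the quotient of $G$ by its radical). The groups $B$ and $g^{-1}Bg$ are then Borel subgroups of $P$, so they are conjugate in $P$. As $B$ is its own normalizer, $g\in P$.
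\end{proof}

\subsection{Curvature forms of small rank}
The next lemma is the only place where the dimension hypothesis of Theorem A(i) is used.

\begin{lem}\label{lem:form}
Let $X\subset\PP^N$ be an irreducible projective variety of dimension $n$, and let $D\subset X$ be a closed subset of dimension $<m$. Let $v$ be a holomorphic vector field on $\PP^N$. There exist a smooth $\db$-closed $(1,1)$-form $\omega$ and a smooth function $\mu$ on $\PP^N$ such that
$$
\int_X\omega^n\ne0,\qquad \omega^m=0\ \text{ near }D,\qquad \iota_v\omega=\db\mu .
$$
\end{lem}
\begin{proof}
Choose linear forms $x_1,\dots,x_m$ without common zero on $D$, and complete them to a family $x_1,\dots,x_s$ without common zero on $\PP^N$. Take a partition of unity $(\rho_a)$ such that $\rho_a$ is supported in $\{x_a\ne0\}$, and vanishes near $D$ if $a>m$. On $\{x_b\neq0\}$ put
$$
A_b:=\sum_a\rho_a\,d\log(x_b/x_a).
$$
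Since $A_b-A_c=d\log(x_b/x_c)$, the forms $\db A_b$ glue to a $\db$-closed form $\omega$.

The forms $A'_b:=\partial\log\big(|x_b|^2/\sum_a|x_a|^2\big)$ have the same differences as the $A_b$, and $\db A'_b$ is a non-zero multiple of a Fubini--Study form. So $\omega$ differs from this multiple by a $\db$-exact form, and $\int_X\omega^n\ne0$ by Stokes' theorem for analytic sets.

Near a point of $D$ we can take $b\le m$. There
$$
\omega=\sum_{a\le m,\ a\ne b}\db\rho_a\wedge d\log(x_b/x_a)
$$
is a sum of $m-1$ decomposable forms, whence $\omega^m=0$.

Finally, lift $v$ to a linear vector field $\hat v$ on $\C^{N+1}$ and set $\mu:=\sum_a\rho_a\,\hat v(x_a)/x_a$. Then $\iota_vA_b=\hat v(x_b)/x_b-\mu$, so that $\iota_v\omega=-\db(\iota_vA_b)=\db\mu$.
\end{proof}

\subsection{Foliations of codimension one}
We need the simplest case of Bott's vanishing theorem~\cite{BB}.

\begin{lem}\label{lem:bott}
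Let $F$ be a regular foliation of codimension one on a complex manifold $U$, and let $N=T_U/F$. Then $c_1(N)\in H^1(U,\Omega^1_U)$ is the image of a class in $H^1(U,N^{-1})$, and $c_1(N)^2=0$ in $H^2(U,\Omega^2_U)$.
\end{lem}
\begin{proof}
Let $t_a$ be local submersions defining $F$. The transition functions $dt_a/dt_b$ are locally constant on the leaves, so their logarithmic differentials are sections of $N^{-1}\subset\Omega^1_U$. The second assertion follows from $\Lambda^2N^{-1}=0$.
\end{proof}

\section{Proof of Theorem A}

We begin with (i). The action lifts to the normalization of $X$, and normalizing changes neither $U$ nor the dimension of $D:=X\setminus U$. By Theorem~\ref{thm:sum} we may thus suppose that $X\subset\PP^N$ and that $v$ is the restriction of a vector field on $\PP^N$. Let $\omega$ and $\mu$ be given by Lemma~\ref{lem:form}. Put $n:=\dim X$ and $q:=n-m$.

Suppose that $v(x)\notin F_x$ for all $x\in U$. Then $q\ge1$. The annihilator $F^\perp\subset\Omega^1_U$ is a holomorphic subbundle of rank $q$, and $\iota_v:F^\perp\to\cO_U$ is surjective. Its kernel $K$ is a subbundle of rank $q-1$.

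Choose a smooth section $\theta$ of $F^\perp$ with $\theta(v)=1$, and set $e:=\db\theta$. This is a $(0,1)$-form with values in $F^\perp$. Since $\iota_ve=-\db(\theta(v))=0$, it takes its values in $K$. Consequently
\begin{equation}\label{equ:nil}
e^q=0 .
\end{equation}

The operator $d_v:=\db+\iota_v$ is an odd derivation of the algebra of smooth forms on $U$, and
$$
d_v\theta=1+e,\qquad d_ve=0,\qquad d_v(\omega-\mu)=0 .
$$
By (\ref{equ:nil}) the form $\tau:=\theta\wedge\sum_{j=0}^{q-1}(-e)^j$ satisfies $d_v\tau=1$. Hence
$$
(\omega-\mu)^n=d_v\big(\tau\wedge(\omega-\mu)^n\big).
$$
Comparing the components of type $(n,n)$ gives $\omega^n=\db\Theta$ on $U$, where
$$
\Theta=\sum_{j=0}^{q-1}\binom n{j+1}(-\mu)^{j+1}\,\theta\wedge(-e)^j\wedge\omega^{\,n-1-j}.
$$
In each term the exponent of $\omega$ is at least $n-q=m$. So $\Theta$ vanishes near $D$, whatever the growth of $\theta$ may be, and it has compact support in $U$. Stokes' theorem now gives $\int_X\omega^n=0$. This contradicts Lemma~\ref{lem:form} and proves (i).

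\medskip

We turn to (ii). Among the non-empty Zariski closed subsets of $U$ which are $G$-stable unions of leaves, choose a minimal one $U'$. In a foliation chart, $U'$ is the product of a plaque with an analytic set. Its singular locus is therefore again a $G$-stable union of leaves, and is empty by minimality. The connected components of $U'$ are also $G$-stable unions of leaves, so $U'$ is irreducible.

Let $Y$ be the closure of $U'$ in $X$. Then $F|_{U'}$ is a subbundle of $T_{U'}$ of rank $m$, and $\dim(Y\setminus U')<m$. Assertion (i) thus applies to $Y$.

By Lie's theorem, $\operatorname{Lie}G$ has a full flag $0=\fb_0\subset\fb_1\subset\cdots$ stable under the adjoint action of $G$. Set
$$
T_i:=\{x\in U',\ w(x)\in F_x\text{ for all }w\in\fb_i\}.
$$
This set is closed and $G$-stable. It is also a union of leaves. Indeed, the flow of $w$ preserves $F$, so in a foliation chart the transverse components of $w$ depend only on the transverse coordinates.

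We have $T_0=U'$. If $T_{i-1}=U'$, then (i) applied to an element of $\fb_i\setminus\fb_{i-1}$ shows that $T_i\neq\emptyset$, and $T_i=U'$ by minimality. By induction, all $G$-orbits in $U'$ are tangent to $F$. They are connected, so every leaf in $U'$ is $G$-stable.

It remains to prove density. The ideal of a leaf $S\subset U'$ is preserved by the local algebraic sections of $F$, so the Zariski closure of $S$ in $U$ is a union of leaves. This closure is $G$-stable, hence equal to $U'$. \qed

\section{Proof of Theorem B}

We first treat Poisson subvarieties whose leaves have codimension at most one, without using any group. Theorem A then reduces Theorem B to this situation.

\subsection{Leaves of small codimension}
The following statement is close to the results of~\cite{DPPT}, which build on~\cite{EK}. There it is shown that $h^{0,m}(X)>0$ when $U$ is a single leaf, or more generally when the foliation of $U$ carries a closed strongly directed positive current. We assume no current, and use Lemma~\ref{lem:bott} instead.

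\begin{prop}\label{prop:small}
Let $(X,\pi)$ be a connected projective Poisson manifold, let $m=2r>0$, and let $D\subset X$ be a closed subset of dimension at most $m-2$. Let $U$ be a non-empty smooth irreducible closed subvariety of $X\setminus D$ which is a union of symplectic leaves of dimension $m$. If $\dim U\le m+1$, then there is $\alpha\in H^0(X,\Omega^m_X)$ with $\alpha(\pi^r)=1$.
\end{prop}

\begin{proof}
Put $n:=\dim X$, and let $F\subset T_U$ be the tangent bundle of the leaves. Along $U$, the multivector $\pi^r$ is a nowhere vanishing section of $\Lambda^mF$.

Choose a very ample line bundle $L$ with $H^i(X,L^j)=0$ for all $i,j>0$, and a K\"ahler form $\omega\in c_1(L)$. Let $V$ be the intersection of $m-1$ general members of $|L|$, with local equations $f_1,\dots,f_{m-1}$. It is smooth of dimension $n-m+1$ and misses $D$. By Bertini's theorem it meets $U$ transversally along a connected projective manifold $Z$, which is a curve or a surface.

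Let $M:=L^{m-1}|_V$, so that $K_V=K_X|_V\otimes M$. The formula
$$
\xi:=\pi^r(df_1,\dots,df_{m-1},\,\cdot\,)
$$
defines a section of $T_V\otimes M$. It is tangent to $Z$, because $\pi$ is tangent to $U$. Set
$$
\kappa:=[\iota_\xi\omega]\in H^1(V,M).
$$

\smallskip
\noindent\emph{Step 1: $\kappa|_Z\ne0$.}
If $Z$ is a curve, then $F=T_U$ and $\xi|_Z$ has no zero. It identifies $M|_Z$ with $K_Z$, and $\kappa|_Z$ with the non-zero class of $\omega|_Z$.

Let now $Z$ be a surface, and put $N:=T_U/F$. As $\det F$ is trivial, $K_U\simeq N^{-1}$, and so $M|_Z\simeq K_Z\otimes N$. Under the resulting isomorphism $T_Z\otimes M\simeq\Omega^1_Z\otimes N$, the section $\xi|_Z$ corresponds, up to a non-zero constant, to the projection $\gamma:T_Z\to N$. Since $V$ is general, $Z$ is not everywhere tangent to $F$, so $\gamma\ne0$. The class $\kappa|_Z$ is a non-zero multiple of
$$
[\gamma\wedge\omega]\in H^1(Z,K_Z\otimes N).
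$$

Suppose that this class is zero. By Lemma~\ref{lem:bott}, $c_1(N|_Z)$ is the product of $\gamma$ with a class in $H^1(Z,N^{-1})$. It follows that
$$
\int_Zc_1(N)\wedge\omega=0,\qquad\int_Zc_1(N)^2=0 .
$$
By the Hodge index theorem the real Chern class of $N|_Z$ vanishes, so $N|_Z$ has a flat Hermitian metric. On a compact K\"ahler manifold, a holomorphic form with values in a flat Hermitian line bundle is closed. The conjugate $\bar\gamma$ is therefore a $\db$-closed $(0,1)$-form with values in $N^{-1}$. But $\int_Z i\gamma\wedge\bar\gamma\wedge\omega>0$, which is impossible if $\gamma\wedge\omega$ is $\db$-exact.

\smallskip
\noindent\emph{Step 2: construction of $\alpha$.}
By Step 1 we have $\kappa\ne0$. By Serre duality on $V$, some class in $H^{n-m}(V,K_X|_V)$ pairs non-trivially with $\kappa$.

This class extends to $X$. Indeed, for $1\le j\le m-1$ the group $H^{n-m+j}(X,K_X\otimes L^{-j})$ is dual to $H^{m-j}(X,L^j)=0$, so the Koszul resolution of $\cI_V$ gives $H^{n-m+1}(X,K_X\otimes\cI_V)=0$. By the hard Lefschetz theorem, the extension is represented by a form
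$$
\beta=\alpha\wedge\omega^{n-m},\qquad\alpha\in H^0(X,\Omega^m_X).
$$

If a local volume form is written $\Omega=df_1\wedge\dots\wedge df_{m-1}\wedge\Omega'$, then the pull-back of $\iota_{\pi^r}\Omega$ to $V$ is $\pm\,\iota_\xi(\Omega'|_V)$. Up to a non-zero constant, the pairing of $\beta$ with $\kappa$ is thus
$$
\int_V\iota_{\pi^r}\beta\wedge\omega=\int_X\iota_{\pi^r}\beta\wedge\omega^m .
$$
The equality holds because $\iota_{\pi^r}\beta$ is $\db$-closed and $V$ has Dolbeault class $[\omega^{m-1}]$. Computing in a unitary frame gives
$$
\iota_{\pi^r}(\alpha\wedge\omega^{n-m})\wedge\omega^m=C\,\alpha(\pi^r)\,\omega^n,
$$
with $C$ depending only on $n$ and $m$. The holomorphic function $\alpha(\pi^r)$ is therefore a non-zero constant, and we rescale $\alpha$.
\end{proof}

\subsection{Theorem A implies Theorem B}
Write $D:=D_{2k}$ and assume that $\dim D\le2k$. In particular $D\neq X$. Let $m=2r$ be the smallest rank of $\pi$ on $X\setminus D$. Then $r\ge k+1$ and
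\begin{equation}\label{equ:small}
\dim D\le m-2 .
\end{equation}

The points where $\pi$ has rank $m$ form a non-empty closed subset of $X\setminus D$, preserved by $B$ and by the local Hamiltonian flows. Its iterated singular loci are preserved as well. Let $U_0$ be a connected component of the last non-empty one. It is smooth and $B$-stable, the symplectic leaves define on it a $B$-invariant regular foliation $F$ of rank $m$, and its boundary lies in $D$.

By (\ref{equ:small}), Theorem A(ii) applies to the closure of $U_0$. We obtain a smooth irreducible closed subvariety $U\subset X\setminus D$ which is a union of leaves of dimension $m$, all of them $B$-stable and Zariski dense in $U$. Put
$$
q:=\dim U-m .
$$
In view of Proposition~\ref{prop:small}, the form $\alpha$ exists as soon as $q\le1$.

Under (a) the inequality $q\le 1$ is immediate. Under (b), Lemma~\ref{lem:unique} shows that there are at most countably many $B$-stable leaves. Countably many leaves of positive codimension cannot cover $U$, so $q=0$. Case (c) rests on a second application of Theorem A, this time to a subbundle of smaller rank.

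\begin{lem}\label{lem:iso}
Every $B$-orbit in $U$ is isotropic in its symplectic leaf. In particular it has dimension at most $r$.
\end{lem}
\begin{proof}
Let $Y$ be the closure of $U$, and let $\sigma\in H^0(U,\Lambda^2F^*)$ be the symplectic form of the leaves. Any two elements $v,w\in\operatorname{Lie}B$ define sections of $F$ on $U$, so $\sigma(v,w)$ is a regular function on $U$. By (\ref{equ:small}), $Y\setminus U$ has codimension at least two in $Y$. The function therefore extends to the normalization of $Y$ and is constant.

Suppose that this constant is not zero. Then the kernel of $\sigma(\,\cdot\,,w):F\to\cO_U$ is a subbundle of $T_U$ of rank $m-1$, and it contains $v(x)$ at no point $x\in U$. Since $\dim(Y\setminus U)<m-1$, this contradicts Theorem A(i).
\end{proof}

By Lemma~\ref{lem:iso}, every $B$-orbit in $U$ has codimension at least $r+q$ in $U$. Under (c), Theorem~\ref{thm:vin} gives
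$$
k+1+q\le r+q\le k+2,
$$
so $q\le1$ in this case too. This proves the alternative in Theorem B.

Finally, if $\alpha(\pi^r)=1$ with $r>k$, then $\pi^{k+1}$ vanishes nowhere and $D_{2k}$ is empty. Moreover $X$ is then not Fano, since by Kodaira vanishing and Hodge symmetry a Fano manifold has no non-zero holomorphic form of positive degree. \qed

\end{document}
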